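# Flow of elastic networks: well-posedness through topological changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the elastic flow of networks in $\mathbb R^n$ with natural boundary conditions has a unique continuation through times at which curves shrink to points or grow out of them. For a triod with non-resonant weights, equal weights included, the continued flow can end only if the $L^2$-norm of its normal velocity tends to infinity. For an arbitrary graph, the flow is well posed in the energy space as long as the curves of positive length are not collinear at any moving junction. With any positive drag at the junctions, it is globally well posed for every network of finite energy.

**Contents.** 1. Introduction. 2. Set up and notation. 3. Preliminaries. 4. Treatment of the tangential component. 5. Treatment of the junctions. 6. Well-posedness result. A. Supporting lemmas.

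## 1. Introduction

We study networks of curves in $\mathbb R^n$, $n\ge2$, that move by steepest descent of their elastic energy plus a weighted length. The basic example is the *triod*, in which three curves join a moving junction to distinct fixed points $P_1,P_2,P_3$. We ask whether the motion remains determined after a curve has shrunk to a point.

The flow was proposed by Barrett, Garcke and Nürnberg [1], and short-time existence is proved in [5, 8]. Dall'Acqua, Lin and Pozzi [4] showed that a triod evolves for all times under two assumptions on the solution: the lengths stay away from zero, and the tangents at the junction stay away from being collinear. Garcke, Menzel and Pluda [9] obtained the same alternative for planar networks and pointed out the problem of defining the flow past singularities; see also the survey [10]. The recent theory of Benatti and Pluda [2] covers flows of every order and many boundary conditions. It too requires a lower bound on the lengths.

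Let us describe the problem; precise definitions are in Section 2. A curve $f_e$ has length $L_e$, unit tangent $\tau_e$, curvature vector $\kappa_e$ and weight $\lambda_e>0$. With $\nabla_s$ the normal part of the arc-length derivative, the energy and the internal forces are
$$
E(f)=\sum_e\Big(\frac12\int|\kappa_e|^2ds+\lambda_eL_e\Big),\qquad N_e=\nabla_s\kappa_e+\big(\tfrac12|\kappa_e|^2-\lambda_e\big)\tau_e .
$$
Each curve has $\kappa_e=0$ at both ends and moves by
$$
(\partial_tf_e)^\perp=-\partial_sN_e=-\nabla_s^2\kappa_e-\tfrac12|\kappa_e|^2\kappa_e+\lambda_e\kappa_e. \tag{1.1}
$$
At a junction $f_v$, with all curves oriented away from it, we require
$$
\mu_v\,\partial_tf_v+\sum_eN_e=0. \tag{1.2}
$$
The flow of [4] has $\mu_v=0$. A positive $\mu_v$ is a junction drag, as used in models of grain growth [7]. We complete the system by one rule:
$$
\textit{a curve of length zero transmits any force with } |N_e|\le\lambda_e. \tag{1.3}
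$$
The underlying graph is kept fixed, so a collapsed curve may reopen.

Two quantities appear in our results. The first is the dissipation
$$
X=\sum_e\int|(\partial_tf_e)^\perp|^2ds+\sum_v\mu_v|\partial_tf_v|^2 .
$$
The second, $\sigma(f)$, is the least eigenvalue, over all moving junctions, of $\mu_v\,\mathrm{Id}+\sum_eL_e(\mathrm{Id}-\tau_e\otimes\tau_e)$. Without drag, $\sigma>0$ says that at each junction the curves *of positive length* are not all collinear.

Our first result concerns exactly the problem of [4].

**Theorem 1.1.** *Let $\mu=0$ and $\lambda_1\pm\lambda_2\pm\lambda_3\ne0$ for all choices of signs. Let $f_0$ be a triod of finite energy with $\sigma(f_0)>0$. There are $T^*\in(0,\infty]$ and a solution $f$ on $[0,T^*)$ with $f(0)=f_0$ such that:*

1. *$X$ is locally bounded on $(0,T^*)$, and*
$$E(f(t))+\int_0^tX=E(f_0).\tag{1.4}$$
2. *Every solution with datum $f_0$ whose dissipation is locally bounded for $t>0$ is a restriction of $f$.*
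3. *If $T^*<\infty$, then $\operatorname{ess\,lim}_{t\uparrow T^*}X(t)=\infty$ and $\sigma(f(t))\to0$.*
4. *As $\mu\downarrow0$, the solutions with drag $\mu$ converge to $f$ in $C^1$, locally uniformly on $[0,T^*)$.*

Thus both assumptions of [4] are replaced by a condition that is necessary as well as sufficient for continuation with bounded dissipation. The second result holds for all graphs and all weights.

**Theorem 1.2.** *Let $f_0$ be a network of finite energy with $\sigma(f_0)>0$, possibly with collapsed curves. There are $T_{\max}\in(0,\infty]$ and a solution $f$ on $[0,T_{\max})$ with $f(0)=f_0$ and $\sigma(f(t))>0$ such that:*

1. ***Uniqueness.*** *Every solution with datum $f_0$ agrees with $f$ as long as both exist.*
2. ***Regularity.*** *$X(t)$ and $\|f(t)\|_{H^4}$ are locally bounded for $t>0$, and (1.4) holds.*
3. ***Continuation.*** *If $T_{\max}<\infty$, then $\sigma(f(t))\to0$ as $t\uparrow T_{\max}$.*
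4. ***Continuous dependence.*** *Let $f_0^j\to f_0$ uniformly with bounded energies, and let $\mu^j\to\mu$. For each $T<T_{\max}$ the corresponding solutions exist on $[0,T]$ for large $j$ and converge to $f$ in $C([0,T];C^1)$.*
5. ***Sub-convergence.*** *Suppose that $\inf_t\sigma(f(t))>0$ and that each component of the graph has a fixed vertex. Then every sequence $t_j\to\infty$ has a subsequence along which $f(t_j)$ converges in $C^1$ to a stationary network.*

Since $\sigma$ is at least the smallest drag, we obtain a statement with no assumption on the evolution.

**Corollary 1.3.** *If $\mu_v>0$ at every moving vertex, then every network of finite energy has a unique global solution, and it depends continuously on the datum.*

Here any number of curves, including whole cycles, may collapse or reopen at once. Collapse and reopening also occur without drag, for an open set of triods (Remark 6.1). We do not continue the drag-free flow past $T^*$, and we do not bound the number of topological changes.

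The proofs rest on one estimate for the difference of two solutions, with constants independent of the lengths. In the constant-speed parametrization, the friction $L(\mathrm{Id}-\tau\otimes\tau)$ is a Lipschitz function of $\partial_xf$, and the tension is the subdifferential of the convex function $\lambda|\partial_xf|$. Both facts remain true at $\partial_xf=0$. The bending terms carry negative powers of $L$, but they are controlled because $\kappa$ vanishes at both ends. For existence we add one dimension and keep the vertices at different heights, so that no curve can collapse.

Some ideas come from earlier work. Estimating the velocity by comparing a solution with its time translates is classical for monotone operators [3]. Bounds on the velocity, or on $\nabla_s^2\kappa$, drive the continuation arguments of [2, 4, 9]. Collapsed curves appear in the static theory of [6], and $H^2$ data for a single curve are treated in [12].

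Section 2 defines solutions and Section 3 derives the basic difference inequality. Its error terms are estimated along the curves in Section 4 and at the junctions in Section 5. The theorems are proved in Section 6, with two standard arguments deferred to the Appendix.

## 2. Set up and notation

### 2.1. Networks

Let $I=(0,1)$. Fix a finite graph without isolated vertices, in which the edge $e$ runs from $e^-$ to $e^+$. Loops and multiple edges are allowed. Each vertex has a drag $\mu_v\ge0$ and an affine subspace $A_v\subset\mathbb R^n$ with direction space $T_v$. A fixed vertex has $T_v=\{0\}$, and a free junction has $A_v=\mathbb R^n$.

A *network* consists of points $f_v\in A_v$ and maps $f_e\in H^2(I;\mathbb R^n)$ with
$$
|\partial_xf_e|\equiv L_e\ge0,\qquad f_e(0)=f_{e^-},\qquad f_e(1)=f_{e^+}.
$$
An edge with $L_e=0$ is *collapsed* and has zero energy. We often omit the index $e$. We write $\|\cdot\|$ for the norm of $L^2(I,dx)$ and $\Pi=\mathrm{Id}-\tau\otimes\tau$. Put
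$$
M(p)=|p|\,\mathrm{Id}-\frac{p\otimes p}{|p|},\qquad M(0)=0 .
$$
The map $M$ is globally Lipschitz, and $M(f_x)=L\Pi$. We define $\sigma(f)$ as the minimum, over all $v$ and all unit vectors $\zeta\in T_v$, of $\mu_v+\sum M(f_x)\zeta\cdot\zeta$. The sum is over the ends of edges at $v$. If all vertices are fixed, we set $\sigma=1$.

If $E(f)\le E_0$, then
$$
L\le E_0/\lambda,\qquad \|\tau_x\|^2\le2E_0L,\qquad\|f_{xx}\|^2\le 2E_0L^3. \tag{2.1}
$$
So on sets of bounded energy, uniform, $H^1$ and $C^1$ convergence are equivalent. There $E$ is lower semicontinuous, and $\sigma$ is Lipschitz with respect to the $C^1$-norm.

Constants $c,C$ depend on $n$, the graph, the weights and an energy bound $E_0$, and on further parameters when indicated. They do not depend on the lengths, the drags or the spaces $A_v$.

### 2.2. The flow

A *test field* is a family $\varphi_e\in H^1(I;\mathbb R^n)$ whose boundary values at each vertex $v$ equal a common vector $\varphi_v\in T_v$.

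**Definition 2.1.** A *solution* on $[0,T)$ is a family of networks
$$f\in C([0,T);H^1)\cap H^1_{\rm loc}((0,T);H^1)$$
such that $E$ is bounded and $X$ is integrable on $[0,T']$ for each $T'<T$. Moreover, there are $N_e\in L^2_{\rm loc}((0,T);L^2)$ for which the following hold at almost every time.

- If $L_e>0$, then $f_e\in H^4$, $\kappa_e=0$ at both ends, and $N_e=\nabla_s\kappa_e+(\frac12|\kappa_e|^2-\lambda_e)\tau_e$. If $L_e=0$, then $|N_e|\le\lambda_e$.
- For all test fields,
$$
\sum_e\int_I\big(M(f_x)f_t\cdot\varphi-N\cdot\varphi_x\big)dx+\sum_v\mu_v\partial_tf_v\cdot\varphi_v=0. \tag{2.2}
$$

Equation (2.2) says that $M(f_x)f_t=-N_x$ on each edge, and that the component in $T_v$ of (1.2) holds. The first identity is (1.1) if $L>0$, and it makes $N$ constant if $L=0$. In particular, the classical solutions of [4], reparametrized at constant speed, are solutions.

## 3. Preliminaries

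**Lemma 3.1.** *Let $f$ be a solution and $Y\ge1+X(t)$. For almost every $t$, on each edge with $L>0$,*
$$
\|\kappa\|_\infty\le C\min\{Y^{1/8},LY^{3/8}\},\qquad
\|\nabla_s\kappa\|_\infty\le C\min\{Y^{3/8},L^{1/2}Y^{1/2}\},\qquad
\|f_x\|_{H^3}\le CY^{1/2}.
$$

*Proof.* Let $k(s)$ be the vector of components of $\kappa$ in a parallel orthonormal normal frame. Write $|\cdot|_2$ for the norm of $L^2(ds)$, and put $S=|k''|_2$. Each component of $k$ vanishes at both ends, so each component of $k'$ vanishes somewhere. Since $|k|_2\le C$,
$$
|k'|_2^2\le|k|_2S\le CS,\qquad\|k\|_\infty^2\le2|k|_2|k'|_2\le CS^{1/2},\qquad\|k'\|_\infty^2\le2|k'|_2S\le CS^{3/2}.
$$
Also $\|k\|_\infty\le L\|k'\|_\infty$ and $\|k'\|_\infty\le L^{1/2}S$. By (1.1), $S\le X^{1/2}+C(1+\|k\|_\infty^2)$, hence $S\le CY^{1/2}$. The last estimate follows from $f_{xxxx}=L^4(\nabla_s^2\kappa-3(\kappa\cdot\nabla_s\kappa)\tau-|\kappa|^2\kappa)$. ∎

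If $X$ is essentially bounded on an interval, these bounds and the condition $\kappa=0$ at the ends extend to all times in it, by continuity in $H^1$.

**Lemma 3.2.** *If $X$ is locally bounded on $(0,T)$, then $E(f(t))+\int_s^tX=E(f(s))$ for $0<s<t<T$.*

*Proof.* On the open set of times where $L>0$, the energy of an edge is $E_e=\|f_{xx}\|^2/(2L^3)+\lambda L$. There $L'=\tau\cdot f_{xt}$ and $(\|f_{xx}\|^2)'=-2\int f_{xxx}\cdot f_{xt}$. Since $N=f_{xxx}/L^3+(\frac32|\kappa|^2-\lambda)\tau$, we get
$$E_e'=-\int_I N\cdot f_{xt}\,dx.$$
By Lemma 3.1, the right side is locally integrable on all of $(0,T)$, and locally $E_e\le CL$. Moreover $f_{xt}=0$ almost everywhere on $\{L=0\}$. So $E_e$ is locally absolutely continuous and the formula holds almost everywhere. Now take $\varphi=f_t$ in (2.2). ∎

### 3.1. The difference of two solutions

Let $f,\tilde f$ be networks with the same graph, weights, drags and spaces $A_v$. Put $u=f-\tilde f$ and $\ell=\max\{L,\tilde L\}$. If exactly one of two corresponding curves is collapsed, we assign to it the tangent of the other and zero curvature. Then
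$$
|u_x|^2=(L-\tilde L)^2+L\tilde L|\tau-\tilde\tau|^2. \tag{3.1}
$$
Define
$$
d^2=\sum_e\int_I\tfrac12\big(M(f_x)+M(\tilde f_x)\big)u\cdot u\,dx+\sum_v\mu_v|u_v|^2,
$$
$$
D=\sum_{\ell_e>0}D_e,\qquad D_e=\ell^{-3}\|u_{xx}\|^2+\min\{L,\tilde L\}\|\tau-\tilde\tau\|^2,\qquad H=d^2+D .
$$
For a solution we write $\alpha=\|f_{xt}\|$ and $\beta=\|f_t\|_\infty$.

**Lemma 3.3.** *Let $f,\tilde f$ be solutions and $Y=1+X+\tilde X$. Then $d^2$ is locally absolutely continuous for $t>0$, and*
$$
(d^2)'+cD\le C\Big((\alpha+\tilde\alpha)\|u\|_\infty^2+(\beta+\tilde\beta)\|u\|_\infty\|u_x\|+Y^{1/2}\|u_x\|^2\Big). \tag{3.2}
$$

*Proof.* We first show that on each edge with $\ell>0$,
$$
-\int_I(N-\tilde N)\cdot u_x\,dx\ge cD_e-CY^{1/2}\|u_x\|^2. \tag{3.3}
$$
Assume $L\ge\tilde L$. Put $m=f_{xx}/L^3=\kappa/L$ and $\omega=\tau$, so that $N=m_x+\frac32|\kappa|^2\tau-\lambda\omega$. Define $\tilde m,\tilde\omega$ likewise if $\tilde L>0$. Otherwise set $\tilde m=0$ and $\tilde\omega=-\tilde N/\lambda$, so that $|\tilde\omega|\le1$. As $m$ and $\tilde m$ vanish at the ends, the left side of (3.3) equals
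$$
\int(m-\tilde m)\cdot u_{xx}-\frac32\int\big(|\kappa|^2\tau-|\tilde\kappa|^2\tilde\tau\big)\cdot u_x+\lambda\int(\omega-\tilde\omega)\cdot u_x. \tag{3.4}
$$
The last term is at least $\lambda\tilde L\|\tau-\tilde\tau\|^2$ in both cases.

Let $Q=\|\kappa\|_\infty+\|\tilde\kappa\|_\infty$. Lemma 3.1 gives
$$Q\le CY^{1/8},\qquad Q^2\le CLY^{1/2},\qquad \|\tilde m\|_\infty\le CY^{3/8}.$$
We have $L-\tilde L\le|u_x|$, $|\tau-\tilde\tau|\le2|u_x|/L$ and $\kappa-\tilde\kappa=u_{xx}/L^2-(1-\tilde L^2/L^2)\tilde\kappa$. So the integrand of the middle term in (3.4) is bounded by a multiple of
$$
QL^{-2}|u_{xx}||u_x|+Q^2L^{-1}|u_x|^2. \tag{3.5}
$$
Next, $m-\tilde m=u_{xx}/L^3-(1-\tilde L^3/L^3)\tilde m$. So the first integrand in (3.4) is at least $L^{-3}|u_{xx}|^2-R$, where
$$R=3(L-\tilde L)L^{-1}|\tilde m||u_{xx}|.$$
If $\tilde L\ge L/2$, then $|\tilde m|\le2Q/L$, and $R$ is bounded by a multiple of (3.5). If $\tilde L<L/2$, then $|u_{xx}|\le L^2Q\le4Q|u_x|^2$, so $R\le CY^{1/2}|u_x|^2$. Finally, (3.5) is at most $\varepsilon L^{-3}|u_{xx}|^2+C_\varepsilon Y^{1/2}|u_x|^2$. This proves (3.3).

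Now test both equations (2.2) with $u$ and subtract. With bars denoting averages,
$$Mf_t-\tilde M\tilde f_t=\bar Mu_t+(M-\tilde M)\bar f_t.$$
Therefore
$$
\tfrac12(d^2)'=\sum_e\int_I\Big((N-\tilde N)\cdot u_x-(M-\tilde M)\bar f_t\cdot u+\tfrac12\bar M_tu\cdot u\Big)dx .
$$
Since $M$ is Lipschitz, $|M-\tilde M|\le C|u_x|$ and $|\bar M_t|\le C(|f_{xt}|+|\tilde f_{xt}|)$. Together with (3.3), this gives (3.2). ∎

## 4. Treatment of the tangential component

The quantity $d$ sees only the normal part of $u$, and it gives little weight to short edges. We recover the rest from the constant-speed condition. Put
$$
Z=\max_v|u_v|,\qquad\Psi_r=r^{-1/2}d+r^{3/2}D^{1/2}.
$$

**Lemma 4.1.** *There is $r_0\in(0,1]$ such that for any two networks of energy at most $E_0$ and all $0<r\le r_0$,*
$$
\|u\|_\infty\le C(Z+\Psi_r),\qquad\|u_x\|\le C(Z+r^{-1/2}\Psi_r). \tag{4.1}
$$
*On an edge with $L\ge2r$ and $\ell\le\Theta L$, we also have*
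$$
\|\Pi u\|_\infty\le C_\Theta(\Psi_r+r^{1/2}Z). \tag{4.2}
$$

*Proof.* Consider first an edge as in (4.2). Fix $x_0$ and an interval $J\ni x_0$ of length $\rho=r/L$. On $J$, the map $u$ differs from an affine map $\xi$ by at most $\rho^{3/2}\|u_{xx}\|\le C_\Theta r^{3/2}D^{1/2}$. By (2.1), $|\Pi-\Pi(x_0)|\le Cr^{1/2}$ on $J$. Since $\Pi(x_0)\xi$ is affine,
$$\sup_J|\Pi(x_0)\xi|\le C\rho^{-1/2}\|\Pi(x_0)\xi\|_{L^2(J)}.$$
As $L\|\Pi u\|^2\le2d^2$, we conclude that
$$
\|\Pi u\|_\infty\le C_\Theta(\Psi_r+r^{1/2}\|u\|_\infty). \tag{4.3}
$$
Thus (4.2) will follow from (4.1).

If $\ell<2r$, then (4.1) holds on this edge, because $\|u\|_\infty+\|u_x\|\le C(Z+\|u_{xx}\|)$. Otherwise we may assume $L=\ell\ge2r$. The tangential component $a=u\cdot\tau$ satisfies
$$
a_x=(L-\tilde L)+q+u\cdot\tau_x,\qquad q=\tfrac12\tilde L|\tau-\tilde\tau|^2 .
$$
The first two terms are nonnegative. For the third, $\int|u\cdot\tau_x|\le\|\Pi u\|\|\tau_x\|\le Cd$. Integrating over $I$, and then over subintervals, gives
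$$
(L-\tilde L)+\int_Iq\,dx+\|a\|_\infty\le C(Z+d). \tag{4.4}
$$
For small $r_0$, (4.3) and (4.4) yield the first estimate in (4.1).

For the second, write $u=\Pi u+a\tau$ and compare $u_x$ with the forward and backward difference quotients of step $\rho\le\frac12$. This gives
$$
\|u_x\|\le C\big(\rho\|u_{xx}\|+\rho^{-1}\|\Pi u\|+\|(a\tau)_x\|\big)\le C\big(r^{-1/2}\Psi_r+Z+\|q\|\big).
$$
By (3.1), $q\le\frac12|\tau-\tilde\tau||u_x|$. So $\|q\|$ can be absorbed if $\|\tau-\tilde\tau\|_\infty$ is below a small constant.

If it is not, then $\|\tau-\tilde\tau\|\ge c$, since $\tau-\tilde\tau$ is bounded in $H^1$. Now (4.4) bounds first $\tilde L$ and then $L$ by $C(Z+d)$. We conclude using $|u_x|\le2L$. ∎

## 5. Treatment of the junctions

It remains to estimate $Z$. We do this first through friction.

**Lemma 5.1.** *If $\sigma(f)\ge\sigma_0>0$, then, with $C$ depending on $\sigma_0$,*
$$
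\|u\|_\infty^2\le Cd^{3/2}H^{1/4},\qquad\|u_x\|^2\le CdH^{1/2}.
$$

*Proof.* Choose $\theta>0$ so small that edges with $L<\theta$ contribute at most $\sigma_0/2$ to the sums defining $\sigma$. For $r\le\theta/2$, (4.2) applies to all other edges. Hence
$$
\tfrac12\sigma_0Z^2\le d^2+C(\Psi_r^2+rZ^2).
$$
So $Z\le C\Psi_r$ for all $r$ below some $r_1>0$. Insert this in (4.1) and take $r=r_1(d^2/H)^{1/4}$. If $d=0$, let $r\to0$ instead. ∎

For a triod with bounded dissipation, the balance of forces can replace the assumption on $\sigma$. Put
$$\nu=\min|\lambda_1\pm\lambda_2\pm\lambda_3|,\qquad\delta=\min_{i\neq j}|P_i-P_j|.$$

**Lemma 5.2.** *Let $f,\tilde f$ be solutions for a triod with $\nu>0$, and let $16\mu K\le\nu^2$. At almost every time at which $X,\tilde X\le K$ and $Z\le\delta/4$,*
$$
\|u\|_{H^1}^2\le C_K\,dH^{1/2},
$$
*where $C_K$ depends also on $K$, $\nu$ and $\delta$.*

*Proof.* Two of the edges, say $1$ and $2$, have length at least $\delta/4$ in both triods. By symmetry assume $L_3\ge\tilde L_3$. Let $\zeta=u(0)$ be the difference of the two junctions, so that $Z=|\zeta|$. In view of (4.1) we may assume $\zeta\neq0$, and then $L_3>0$.

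Let $\Pi_i$ be the normal projection of $f_i$ at the junction. We claim that for small $r$,
$$
|\Pi_i\zeta|\le C(r^{-1/2}\Psi_r+r^{1/2}Z),\qquad i=1,2,3. \tag{5.1}
$$
For $i=1,2$, and for $i=3$ with $L_3\ge2r$, this follows from (4.2). If $r^2\le L_3<2r$, use (4.2) with $L_3/2$ in place of $r$.

If $L_3<r^2$, write $\zeta=-\int u_x\,dx$ along the third edge. There $|\Pi-\Pi_3|\le Cr$ by (2.1), and
$$\int_I|\Pi u_x|\,dx\le\tilde L_3\|\tau-\tilde\tau\|\le rD^{1/2}.$$
With (4.1), this proves the claim.

Take the scalar product of (1.2) with $w=\zeta/|\zeta|$:
$$
\sum_i\lambda_i\tau_i\cdot w=\mu\,\partial_tf_v\cdot w+\sum_i\nabla_s\kappa_i\cdot\Pi_iw .
$$
The left side has modulus at least $\nu-\sum\lambda_i|\Pi_iw|$. On the right, $\mu|\partial_tf_v|\le(\mu K)^{1/2}\le\nu/4$, and $|\nabla_s\kappa_i|\le C_K$ by Lemma 3.1. Hence $\sum|\Pi_i\zeta|\ge c_KZ$.

Now (5.1) gives $Z\le C_Kr^{-1/2}\Psi_r$ for small $r$. Conclude from (4.1) with the choice of $r$ made in Lemma 5.1. ∎

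## 6. Well-posedness result

### Proof of Theorem 1.2

We call a solution on $[0,T)$ *controlled* if $E\le E_0$, $\int_0^TX\le E_0$ and $\sigma\ge\sigma_0$. In this proof, constants may depend on $\sigma_0$.

**First Step: stability.** Let $f,\tilde f$ be controlled. By Lemma 5.1, the right side of (3.2) is at most
$$
C\Big((\alpha+\tilde\alpha)d^{3/2}H^{1/4}+(\beta+\tilde\beta)d^{5/4}H^{3/8}+Y^{1/2}dH^{1/2}\Big).
$$
Young's inequality gives
$$
(d^2)'+cD\le C(g+\tilde g)\,d^2,\qquad g=1+X+\alpha^{4/3}+\beta^{8/5}\in L^1_{\rm loc}(0,T). \tag{6.1}
$$

**Second Step: estimates for the velocity.** Apply (6.1) to $\tilde f=f(\cdot+h)$, and write $d_h,D_h$ for the resulting quantities. Let $h\to0$ along a sequence, and put $W=\liminf D_h/h^2$.

At almost every time $f$ is differentiable in $H^1$, and there $d_h^2/h^2\to X$. By Gronwall's lemma, $d_h^2/h^2$ is bounded on compact subintervals of $(0,T)$, uniformly in small $h$. Hence $X$ is locally bounded. Fatou's lemma gives, for almost all $s<t$,
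$$
X(t)+c\int_s^tW\le X(s)+C\int_s^tgX .
$$
Dividing the inequalities of Lemma 5.1 by $h^2$, we also get
$$
\alpha^2\le CX^{1/2}(X+W)^{1/2},\qquad\beta^2\le CX^{3/4}(X+W)^{1/4}. \tag{6.2}
$$
Therefore $(\alpha^{4/3}+\beta^{8/5})X\le\varepsilon(X+W)+C_\varepsilon X^2$, and so
$$
X(t)+c\int_s^tW\le X(s)+C\int_s^t(1+X)X. \tag{6.3}
$$
Since $\int X\le E_0$, Gronwall's lemma yields $X(t)+\int_s^tW\le CX(s)$ for $t-s\le2$.

Let $\eta(t)=\int_0^tX$. For $t\le1$ put $J=(t,2t)\cap(0,T)$. Averaging over $s\in(0,t)$ gives
$$
\operatorname*{ess\,sup}_JX+\int_JW\le C\,\eta(t)/t. \tag{6.4}
$$
By (6.2), $\int_J\alpha^2\le C\eta(t)t^{-1/2}$ and $\int_J\beta^2\le C\eta(t)t^{-1/4}$. Hölder's inequality then gives
$$
\int_Jg\le C\big(t+\eta(t)^{2/3}\big),\qquad\int_J\|f_t\|_{H^1}^2\le Ct^{-1/2}. \tag{6.5}
$$
These estimates also apply to time translates of $f$. Summing over dyadic intervals and interpolating with (2.1), we obtain for $|t-s|\le1$
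$$
\|f(t)-f(s)\|_{H^1}\le C|t-s|^{1/4},\qquad\|f(t)-f(s)\|_{C^1}\le C|t-s|^{1/8}. \tag{6.6}
$$

**Third Step: uniqueness.** Let $f,\tilde f$ be two solutions with the same datum $f_0$, where $\sigma(f_0)>0$. By continuity, both are controlled on a short interval.

Since $\eta(t),\tilde\eta(t)\to0$ as $t\to0$, (6.1) and (6.5) give $d^2(2s)\le2^{1/4}d^2(s)$ for all small $s$. By (6.6), $d^2(s)\le C_\mu s^{1/2}$. So for small $t$,
$$
d^2(t)\le2^{k/4}d^2(2^{-k}t)\le C_\mu2^{-k/4}\longrightarrow0\qquad(k\to\infty).
$$
Lemma 5.1 shows that $f=\tilde f$ near $t=0$. The argument can be repeated at any time at which the solutions agree and $\sigma>0$.

**Fourth Step: existence.** Let $E(f_0)<E_0$ and $\sigma(f_0)>2\sigma_0$. Loops that are collapsed in $f_0$ can simply follow their vertex with $N=0$, so we remove them from the graph.

Choose distinct real numbers $h_v$. For $\varepsilon>0$ consider the problem in $\mathbb R^{n+1}$ with spaces $A_v\times\{\varepsilon h_v\}$ and drags $\mu_v+\varepsilon$. Lift the datum to
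$$
x\mapsto\big(f_{0,e}(x),\ \varepsilon((1-x)h_{e^-}+xh_{e^+})\big).
$$
These curves have constant positive speed, and lifting does not increase $\int|\kappa|^2ds$. Approximate them in $H^2$ by smooth curves with the same endpoints that are straight near their ends, and reparametrize at constant speed. We obtain data $f_0^\varepsilon\to f_0$ in $C^1$ with $\limsup E(f_0^\varepsilon)\le E(f_0)$.

Lemma A.1 provides a solution $f^\varepsilon$ that is smooth for $t>0$. We show that it is global. Each edge that is not a loop has length at least $\varepsilon|h_{e^+}-h_{e^-}|$. A loop has total curvature at least $\pi$, hence length at least $\pi^2/(2E_0)$. Also $\sigma\ge\varepsilon$.

By the Second Step and Lemma 3.1, $f^\varepsilon$ therefore stays bounded in $H^4$ as $t$ approaches any finite positive time. So Lemma A.1 restarts the flow for a uniform time. By the Third Step, the restarted solution extends the old one.

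For small $\varepsilon$ we have $\sigma(f_0^\varepsilon)>2\sigma_0$. As long as $\sigma(f^\varepsilon)\ge\sigma_0$, the constants in (6.4)–(6.6) do not depend on $\varepsilon$. By (6.6), this remains true on an interval $[0,T_0]$ with $T_0=T_0(E_0,\sigma_0)>0$. The Arzelà–Ascoli theorem and Lemma A.2 give a limit solution $f$ in $\mathbb R^{n+1}$, with spaces $A_v\times\{0\}$ and drags $\mu_v$.

The reflection of $f$ in $\mathbb R^n\times\{0\}$ is a solution with the same datum. By uniqueness, $f$ lies in $\mathbb R^n$. Projecting the forces to $\mathbb R^n$ gives a solution of the original problem.

Finally, $E(f(t))\le E(f_0)$, so $E(f(t))\to E(f_0)$ as $t\to0$ by lower semicontinuity. Lemma 3.2 now gives (1.4).

**Fifth Step: continuation, dependence and sub-convergence.** The last two steps give a maximal solution with $\sigma>0$ that satisfies (1) and (2). Since $T_0$ depends only on $E_0$ and $\sigma_0$, (3) follows.

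In the situation of (4), the solutions $f^j$ are uniformly controlled on a common interval. By Lemma A.2 every subsequential limit is a solution, so it equals $f$. Since $\sigma(f)$ is bounded below on $[0,T]$, finitely many repetitions of this argument prove (4).

For (5), note that $T_{\max}=\infty$ and that $f$ is bounded. Apply Lemma A.2 to the translates $f(t_j-1+\cdot)$. The limit is a controlled solution with $X=0$, so it is constant in time by (6.2). ∎

### Proof of Theorem 1.1

**First Step: estimates under a bound on $X$.** In the situation of Lemma 5.2, (3.2) and Young's inequality give
$$
(d^2)'+cD\le C_K\big(1+\|f_t\|_{H^1}^2+\|\tilde f_t\|_{H^1}^2\big)d^2. \tag{6.7}
$$
The coefficient is locally integrable for $t>0$. Two solutions with datum $f_0$ agree for a short time by Theorem 1.2. If both have locally bounded dissipation, (6.7) and Lemma 5.2 show that they agree as long as both exist.

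Now let $X\le K$ on an interval, with $16\mu K\le\nu^2$. Apply (6.7) to time translates, as in the Second Step above. Lemma 5.2 replaces (6.2) by
$$\|f_t\|_{H^1}^2\le C_KX^{1/2}(X+W)^{1/2}.$$
We obtain, for almost all $s<t$ in the interval,
$$
X(t)+c\int_s^t\|f_t\|_{H^1}^2\le X(s)+C_K(t-s). \tag{6.8}
$$

Let $f^\mu$ be the global solution with datum $f_0$ and drag $\mu>0$, given by Corollary 1.3. By (6.3), its dissipation $X^\mu$ has no upward jumps. A continuity argument based on (6.8) therefore gives $T_K>0$, independent of $\mu\le\nu^2/(16K)$, such that for almost every $s>0$
$$
X^\mu(s)\le K/2\quad\Longrightarrow\quad X^\mu\le K\ \text{ a.e. on }(s,s+T_K). \tag{6.9}
$$

**Second Step: the limit $\mu\to0$.** Let $T^*$ be the supremum of all $T$ such that
$$\limsup_{\mu\to0}\ \operatorname*{ess\,sup}_{(s,T)}X^\mu<\infty\qquad\text{for every }s\in(0,T).$$
Theorem 1.2(4) and (6.4) give $T^*\ge T_{\max}>0$, and they give the convergence of $f^\mu$ near $t=0$.

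By (6.8), the family $f^\mu$ is bounded in $H^1_{\rm loc}((0,T^*);H^1)$ as $\mu\to0$. Lemma A.2 yields a limit solution $f$ on $[0,T^*)$ with locally bounded dissipation. By uniqueness, the whole family converges. This proves (4), and (1) follows from Lemma 3.2.

**Third Step: behaviour at $T^*$.** Let $T^*<\infty$, and suppose that $X$ does not tend essentially to infinity. Then there are $K$ and intervals $(s,s')$ with $T^*-T_K<s<s'<T^*$ on which the mean of $X$ is at most $K/4$.

By Lemmas 3.2 and A.2, $\int_s^{s'}X^\mu\to\int_s^{s'}X$. So for small $\mu$ we have $X^\mu\le K/2$ on a subset of $(s,s')$ of positive measure. By (6.9), $X^\mu$ is then uniformly bounded on an interval reaching beyond $T^*$. This contradicts the definition of $T^*$. Hence $X\to\infty$, which also completes the proof of (2).

If $\sigma(f(t_j))\ge c>0$ along a sequence $t_j\uparrow T^*$, then Theorem 1.2, applied at $t_j$ for large $j$, bounds $X$ near $T^*$. So $\sigma(f(t))\to0$. ∎

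**Remark 6.1 (collapse and reopening occur).** Let $n=2$, $\lambda_i=1$, $\mu=0$, $P_3=0$ and $P_{1,2}=(\cos\vartheta,\pm\sin\vartheta)$. For $\vartheta=\pi/3$, the unique minimizer of $E$ consists of two segments and a collapsed third curve. It has $E=2$ and $\sigma>0$.

By compactness there is $\varepsilon>0$ with the following property. For $\vartheta$ near $\pi/3$, all triods with $E<2+\varepsilon$ have $\sigma\ge c>0$ and $L_i\int|\kappa_i|^2ds<2$. Their flows are thus global.

Take $\vartheta$ slightly less than $\pi/3$. Choose $f_0$ with $E(f_0)<2+\varepsilon$ and $f_{0,3}\equiv0$, whose first two curves are smooth, straight near their ends, and leave the origin at angles $\pm\vartheta'$ with $\vartheta'$ slightly greater than $\pi/3$. The force $F=(N_1+N_2)|_{x=0}$ initially has modulus $2\cos\vartheta'<1$.

Let the first two curves move with both ends fixed (Lemma A.1). For a short time $|F|<1$, so $f_3\equiv0$ and $N_3=-F$ complete them to the solution. Fix a small $t_1>0$. By Theorem 1.2(4) and the $H^4$-bounds, $|F|<1$ near $t_1$ for all nearby data with $E<2+\varepsilon$, including those with three positive lengths. A curve of positive length has $N\cdot\tau=-1$ at its ends, so (1.2) forces $L_3=0$ near $t_1$.

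On the other hand, a stationary curve satisfies, in the notation of Lemma 3.1,
$$|k'|_2^2+|k|_2^2=\tfrac12\int|k|^4ds\le\tfrac12L|k|_2^2|k'|_2^2.$$
So all limit points as $t\to\infty$ consist of segments. By (1.2) and (1.3), their junction minimizes $\sum|z-P_i|$. It is therefore the Fermat point, which differs from $P_3$. Thus, for an open set of data, the third curve disappears and later returns permanently.

**Remark 6.2.** The assumption $\sigma(f_0)>0$ in Theorem 1.2 cannot be omitted. Let $\mu=0$ and $\lambda_3=\lambda_1+\lambda_2$. Place $P_1,P_2,P_3$ on a line, with the junction separating $P_3$ from the other two points. Then every smooth small sliding of the junction along the line is a solution.

## Appendix A. Supporting lemmas

**Lemma A.1.** *Let $\mu_v>0$ whenever $T_v\neq\{0\}$. Let $f_0$ be a network of class $H^4$ with positive lengths and with $\kappa=0$ at all ends. Then there is a solution on a short interval that is smooth for $t>0$, continuous in $C^3$ at $t=0$, and satisfies (1.4). For a fixed problem, the existence time is bounded below in terms of $\|f_0\|_{H^4}$ and the least length.*

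*Proof.* We use the following result [11, Sections 5.1 and 5.2]. Let $B_1\subset B_0$ be densely embedded Banach spaces, and let $U$ be open in $(B_0,B_1)_{1-1/p,p}$. Let $\mathcal A:U\to\mathcal L(B_1,B_0)$ and $\mathcal F:U\to B_0$ be smooth, with each $\mathcal A(y)$ having maximal $L^p$-regularity. Then
$$y'+\mathcal A(y)y=\mathcal F(y)$$
has a local solution for each datum in $U$. It is continuous in $U$, it is smooth for $t>0$ with values in $B_1$, and its existence time is locally uniform in $U$.

For a regular curve $\gamma$, the right side of (1.1) has the form $-|\gamma_x|^{-4}\Pi\gamma_{xxxx}+\mathcal R(\gamma_x,\gamma_{xx},\gamma_{xxx})$, where $\mathcal R$ is smooth and normal. As in [5, 8], we solve
$$\gamma_t=-|\gamma_x|^{-4}\gamma_{xxxx}+\mathcal R.$$
We couple this with the vertex equations, which determine the velocities of the vertices $z_v\in A_v$ from three derivatives of $\gamma$. Write
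$$\gamma_e=(1-x)z_{e^-}+xz_{e^+}+w_e,\qquad w_e\in H^4,\quad w_e=\partial_x^2w_e=0\ \text{ on }\partial I.$$

The system for $y=(z,w)$ has the above form, with $w$ measured in $L^2$ and $\mathcal A(y)=\operatorname{diag}(0,|\gamma_x|^{-4}\partial_x^4)$. For $p>8$ the interpolation space embeds in $C^3$, so $\mathcal A$ and $\mathcal F$ are smooth where $\gamma_x\neq0$. The operator $\mathcal A(y)$ is self-adjoint and nonnegative for the measure $|\gamma_x|^4dx$, so it has maximal regularity.

The bound on the existence time follows because $B_1$ embeds compactly in the interpolation space. Solving the equation for $\gamma_{xxxx}$ and iterating gives smoothness in $x$. Finally, reparametrize at constant speed. The computation of Lemma 3.2 gives (1.4). ∎

**Lemma A.2.** *Let $f^j$ be solutions on $[0,T)$ with spaces $A_v+a_v^j$ and drags $\mu^j$, where $a_v^j\to0$ and $\mu^j\to\mu$. Suppose that $E(f^j)\le E_0$, $\int_0^TX^j\le E_0$, and $f^j\to f$ in $C^1$ locally uniformly on $[0,T)$. Suppose also that on each compact $J\subset(0,T)$, both $X^j$ and $\|f^j\|_{H^1(J;H^1)}$ are bounded for large $j$.*

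*Then $f$ is a solution for $A_v$ and $\mu$. Moreover $\int_s^tX\le\liminf\int_s^tX^j$, the dissipation $X$ is locally bounded for $t>0$, and $E(f^j(t))\to E(f(t))$ for $t>0$.*

*Proof.* By Lemma 3.1, the forces $N^j$ are bounded on $J\times I$. Along a subsequence, $N^j\rightharpoonup N$ and $f_t^j\rightharpoonup f_t$ weakly, while $M(f_x^j)\to M(f_x)$ uniformly. So (2.2) passes to the limit, and $\int X$ is lower semicontinuous on every interval.

At a time with $L_e>0$, the curves $f_e^j$ are bounded in $H^4$ and hence converge in $C^3$. This gives the boundary conditions, the formula for $N_e$ and the convergence of the energy of this edge.

At a time with $L_e=0$, Lemma 3.1 gives $E_e(f^j)\to0$ and, for almost every such time, $\limsup\|N_e^j\|_\infty\le\lambda_e$. Hence $|N_e|\le\lambda_e$ there. ∎
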